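\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Optimal boundary estimates]{Optimal boundary H\"older gradient estimates for parabolic $p$-Laplace type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove boundary pointwise $C^{1,\alpha}$ estimates with explicit, dimension-free exponents for $u_t-|Du|^{\gamma+2-p}\Delta_pu=f$. For the parabolic and elliptic $p$-Laplace equations we reach the full range $\alpha<1$, $\alpha\le 1/(p-1)$, for every $p>1$ and in every dimension. The main tool is a Liouville theorem for sign-changing $p$-harmonic functions in a half-space.
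\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We look for the best exponent in the boundary gradient estimate for viscosity solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
Pu\coloneqq u_t-|Du|^{\gamma}\Big(\delta_{ij}+(p-2)\frac{u_iu_j}{|Du|^2}\Big)u_{ij}&=f&&\text{in }\Omega\cap Q_1\\
u&=g&&\text{on }\partial_p\Omega\cap Q_1,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^{n+1}$, $n\ge2$, $\gamma>-1$ and $1<p<\infty$. The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation, and $\gamma=0$ gives its normalized version.

For $\gamma=p-2$, H\"older continuity of the gradient up to the boundary goes back to Chen and DiBenedetto \cite{CD} and Lieberman \cite{Lie}. For general $\gamma$, interior estimates are due to Imbert, Jin and Silvestre \cite{IJS}; see \cite{Att,AP,AR} for $f\not\equiv0$. The work closest to ours is that of Lee, Lian, Yun and Zhang \cite{LLYZ}. They showed that $u$ is $C^{1,\alpha}$ at a boundary point if the data are, provided that
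\[
\alpha<\bar\alpha(n,p,\gamma)<\min\Big\{\frac12,\frac1{2(1+\gamma)}\Big\},
\]
where $\bar\alpha$ is not explicit. Yun \cite{Yun} obtained a fully nonlinear analogue.

Two examples limit any improvement. The function $x_n^{1+1/(1+\gamma)}$ solves \eqref{eq} with constant $f$. Moreover, for $p>2$, Aronsson \cite{Aro} constructed a planar $p$-harmonic function which vanishes on a line and is homogeneous of degree $1+\beta_p$, where
\[
\beta_p\coloneqq\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}\in\Big(\frac13,1\Big).
\]

For the elliptic $p$-Laplace equation in the plane, these are the only obstructions. Iwaniec and Manfredi \cite{IM} proved that $\beta_p$ is the optimal interior exponent when $f=0$. Ara\'ujo, Teixeira and Urbano \cite{ATU} proved the planar \emph{$C^{p'}$ conjecture}: if $p>2$ and $\Delta_pu\in L^\infty$, then $u\in C^{1,1/(p-1)}_{\rm loc}$. See \cite{Haq} for planar boundary estimates. In dimension $n\ge3$, the conjecture is known for $p$ close to $2$ \cite{LL} and for large $p$ \cite{MWZ}, and Oh \cite{Oh} showed that $\beta_p$ is the optimal interior exponent for $p$ close to $2$. These ranges of $p$ depend on $n$. The time derivative estimates of \cite{LLYZ2} ($\gamma>0$) and \cite{LY} ($\gamma=0$) reduce the parabolic problem with $f=0$ to an elliptic one. For degenerate fully nonlinear elliptic equations, where the homogeneous problem is uniformly elliptic, sharp boundary estimates are given in \cite{AS}.

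Our purpose is to show that at a boundary point one can bypass the unknown interior exponent. We begin with the assumptions on the data, which are those of \cite[Theorem 1.7]{LLYZ}. For $0<\alpha<1$ with $\alpha(1+\gamma)\le1$, put
\[
\sigma\coloneqq2-\alpha\gamma,\qquad \omega(x,t)\coloneqq|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{\min\{2,\sigma\}}}.
\]

\begin{definition}
Let $(0,0)\in\partial_p\Omega$. We write $u\in\mathcal S_\alpha(K)$ if $u\in C(\overline{\Omega\cap Q_1})$ is a viscosity solution of \eqref{eq}, $f$ is continuous, $|u|,|f|\le K$,
\[
Q_1\cap\{x_n>K\omega\}\subset\Omega,\qquad Q_1\cap\{x_n<-K\omega\}\subset\Omega^c,
\]
and $|g-L_g|\le K\omega$ on $\partial_p\Omega\cap Q_1$ for an affine function $L_g(x)$ with $|DL_g|\le K$.
\end{definition}

\begin{definition}\label{def-star}
Let $\alpha_*=\alpha_*(n,p)$ be the supremum of all $\alpha\in(0,1)$ with the following property: if $v$ is $p$-harmonic in $\R^n$ and odd in $x_n$, $Dv(0)=0$ and $|v(x)|\le C(1+|x|)^{1+\alpha}$, then $v\equiv0$.
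\end{definition}

We can now state our two theorems.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
0<\alpha<\alpha_*\quad\text{and}\quad\alpha\le\frac1{1+\gamma}.
\end{equation}
If $\gamma<0$ and $\gamma\ne p-2$, suppose also that $\alpha<1+\gamma$. Then for every $u\in\mathcal S_\alpha(K)$ there is an affine function $L(x)$ such that $|DL|\le C$ and
\begin{equation}\label{est}
|u(x,t)-L(x)|\le C\Big(|x|+\big(|DL|+|t|^{\alpha/\sigma}\big)^{\gamma/2}|t|^{1/2}\Big)^{1+\alpha}\quad\text{in }\Omega\cap Q_1,
\end{equation}
where $C$ depends only on $n$, $p$, $\gamma$, $\alpha$ and $K$. In particular,
\[
|u(x,t)-L(x)|\le C\big(|x|^{1+\alpha}+|t|^{\frac{1+\alpha}{\max\{2,\sigma\}}}\big).
\]
\end{theorem}

\begin{theorem}\label{value}
In every dimension $n\ge2$,
\[
\alpha_*=1\ \text{ if }1<p\le2,\qquad \alpha_*=\beta_p\ \text{ if }2<p\le5,\qquad \tfrac13\le\alpha_*\le\beta_p\ \text{ if }p>5.
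\]
\end{theorem}

\begin{remark}[Optimality]
The last estimate in Theorem \ref{main} is the conclusion of \cite[Theorem 1.7]{LLYZ}. The first example above excludes $\alpha>1/(1+\gamma)$. The theorem also fails for $\alpha_*<\alpha<1$. Indeed, there is then a function $v\not\equiv0$ as in Definition \ref{def-star} with an exponent $\alpha'<\alpha$. Applying \eqref{est} to $R^{-1-\alpha'}v(Rx)$ would give $|v(x)|\le CR^{\alpha'-\alpha}|x|^{1+\alpha}\to0$. Thus, if $\gamma\ge0$ or $\gamma=p-2$, the range \eqref{range} is optimal except possibly for the single value $\alpha=\alpha_*$.
\end{remark}

Since $\beta_p>1/(p-1)$ for $p>2$ and $1/3>1/(p-1)$ for $p>5$, the $p$-Laplace equations are covered completely.

\begin{corollary}
Let $\gamma=p-2$ and $1<p<\infty$. Then \eqref{est} holds for every $\alpha\in(0,1)$ with $\alpha\le1/(p-1)$.
\end{corollary}

Time-independent solutions give the boundary pointwise form of the $C^{p'}$ conjecture.

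\begin{corollary}
Let $U\subset\R^n$, $0\in\partial U$, and let $u\in C(\overline U)$ be a viscosity solution of $\Delta_pu=f\in C(U)\cap L^\infty(U)$. Let $\alpha\in(0,1)$ with $\alpha\le1/(p-1)$. If $\partial U$ and $u|_{\partial U}$ are $C^{1,\alpha}$ at $0$, then $u$ is $C^{1,\alpha}$ at $0$.
\end{corollary}

\begin{remark}[What remains open]
We do not determine $\alpha_*$ for $p>5$, although the two bounds meet as $p\to\infty$. For $\gamma<0$, $\gamma\neq p-2$, the restriction $\alpha<1+\gamma$ comes from our method. We claim neither that it is necessary nor that $1+\gamma$ always exceeds $\bar\alpha$. Our estimates are centered at boundary points and do not settle the interior conjecture.
\end{remark}

The proof has four steps.
\begin{enumerate}[label=(\roman*)]
\item (Two-point barriers; Section \ref{S2}) We construct functions $\Phi(x,y)$ with which to compare the product $v^+(x)v^-(y)$. They are invariant under horizontal translations, so the dimension drops out. We use doubling of variables \cite{IL,CIL}, written in terms of couplings as in \cite{LR,LP}. For sharp constants obtained from two-point inequalities, see \cite{AC}. Multiplying the two phases is suggested by \cite{ACF}.
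\item (Elliptic model problem; Section \ref{S3}) The barriers yield Theorem \ref{value}.
\item (Parabolic model problem; Section \ref{S4}) Ancient solutions with the relevant growth are stationary. Here we adapt the Bernstein arguments of \cite{LLYZ2,LY} to time increments. The endpoint $\alpha=1/(1+\gamma)$ also needs the boundary condition.
\item (General problems; Section \ref{S5}) A blow-up argument in the style of \cite{Sim,RS} raises the small exponent of \cite{LLYZ} to $\alpha$.
\end{enumerate}
The regularity results that we quote are stated in Appendix \ref{SA}.

\begin{notation}
We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$ and $Q_r=B_r\times(-r^2,0]$. The symbol $D$ denotes spatial derivatives, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Viscosity solutions are understood as in \cite{OS,Dem,LLYZ}. If $Pu=f$ and $T=M^{-\gamma}r^{2+\gamma}$, then
\begin{equation}\label{scale}
\tilde u(x,t)=M^{-1}u(rx,Tt)\quad\text{solves}\quad P\tilde u=TM^{-1}f(rx,Tt).
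\end{equation}
\end{notation}

\section{Two-point barriers for \texorpdfstring{$p$}{p}-harmonic functions}\label{S2}
For distinct $x,y\in\R^n_+$, put
\[
s=\frac{|x-y|}2,\quad e=\frac{x-y}{|x-y|},\quad h=\sqrt{x_ny_n},\quad H=\frac{x_n+y_n}2,\quad d=s+H.
\]
Note that $h\le H\le h+s$.

\begin{definition}
Let $0<\beta\le1$ and $k=1+\beta$. A continuous function $\Phi$ of $(s,x_n,y_n)$ is a \emph{barrier with exponent $\beta$} if
\begin{equation}\label{size}
C^{-1}s^2x_ny_nd^{2\beta-2}\le\Phi\le Cd^{2k}
\end{equation}
and the following holds. If $0<\vartheta<1$ and $u_1,u_2$ are positive and $p$-harmonic near distinct points $x_0,y_0\in\R^n_+$ respectively, then $u_1(x)u_2(y)\Phi^{-\vartheta}$ does not have a local maximum at $(x_0,y_0)$.
\end{definition}

We first reduce this property to a computation in a plane. In this section,
\[
\lambda=(p-1)^{-1/2},\quad\varepsilon=1-\lambda,\quad\delta=1-\lambda^2,\quad a(\nu)=\lambda^2I+\delta\,\nu\otimes\nu\quad(|\nu|=1).
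\]
Each $\Phi$ below is homogeneous of degree $2k$ and satisfies $\Phi_s>0$. Let $\phi=\log\Phi$. We call unit vectors $\nu_1,\nu_2$ \emph{admissible} if $D_x\phi=|D_x\phi|\nu_1$ and $D_y\phi=|D_y\phi|\nu_2$.

The vectors $e,e_n,\nu_1,\nu_2$ then lie in a two-dimensional subspace $\mathcal P$. Indeed, if $e\ne\pm e_n$, both gradients are nonzero combinations of $e$ and $e_n$. Otherwise both are vertical, and by homogeneity at most one vanishes. We fix an orthonormal basis $e,e^\perp$ of $\mathcal P$ and write
\[
e_n=Se+S'e^\perp,\qquad\text{so that}\quad x_n-y_n=2sS.
\]
A \emph{coupling} is a pair $V=(V_1,V_2)$ of random vectors in $\mathcal P$ with $\E[V_i\otimes V_i]=a(\nu_i)|_{\mathcal P}$. We set
\[
\mathcal E\coloneqq\tfrac12\big(\E[D^2\phi(V,V)]+|D\phi|^2\big).
\]

\begin{lemma}\label{crit}
Suppose that $\Phi$ is $C^2$ near $(x_0,y_0)$, and that every admissible pair at this point has a coupling with $\mathcal E\le0$. Then $u_1(x)u_2(y)\Phi^{-\vartheta}$ does not have a local maximum there.
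\end{lemma}
\begin{proof}
Suppose that it does. By \cite{JLM}, the functions $w=\log u_i$ solve
\[
\tr\big(a(Dw/|Dw|)D^2w\big)+|Dw|^2=0
\]
in the viscosity sense, with semicontinuous envelopes at $Dw=0$. For $\eta>0$, \cite[Theorem 3.2]{CIL} gives matrices $X_1,X_2$ and an admissible pair such that
\[
\operatorname{diag}(X_1,X_2)\le\vartheta D^2\phi+\eta I,\qquad \tr(a(\nu_1)X_1)+\tr(a(\nu_2)X_2)+\vartheta^2|D\phi|^2\ge0.
\]
Take a coupling with $\mathcal E\le0$. Add to both $V_1$ and $V_2$ the same independent centered vector in $\mathcal P^\perp$ with covariance $\lambda^2I$. This vector is horizontal, so $D^2\phi(V,V)$ does not change. Testing the matrix inequality with the resulting pair gives
\[
0\le2\vartheta\mathcal E-\vartheta(1-\vartheta)|D\phi|^2+C\eta.
\]
Since $D\phi\ne0$, this is false for small $\eta$.
\end{proof}

For $p\le5$ we use barriers of the form
\begin{equation}\label{ansatz}
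\phi=2k\log h+2F(\log(s/h)).
\end{equation}
Let us compute $\mathcal E$ for such $\phi$. By homogeneity we may assume $s=1$. Put
\[
A=F',\quad B=k-A,\quad N=-F'',\quad b=B/A,\quad\kappa=1+b=k/A;
\]
we will have $A,B>0$ and $N\ge0$. For any pair $\xi_1,\xi_2$ we write $\av{\xi_i}=(\xi_1+\xi_2)/2$ and $\hat\xi=(\xi_1-\xi_2)/2$.

We express vectors attached to $x$ in the basis $(e,e^\perp)$, and vectors attached to $y$ in the reflected basis $(-e,e^\perp)$. In these coordinates let
\[
\mathbf e=(1,0),\quad m_1=\frac{(S,S')}{x_n},\quad m_2=\frac{(-S,S')}{y_n},\quad q_i=\mathbf e+bm_i,
\]
and $\nu_i=(\cos\theta_i,\sin\theta_i)$, $\nu_i^\perp=(-\sin\theta_i,\cos\theta_i)$. The two gradients of $\phi$ are $Aq_1$ and $Aq_2$. Derivatives in the direction $V$ are given by
\begin{align*}
(\log s)'&=\av{\mathbf e\cdot V_i},&(\log s)''&=|\hat V|^2-\av{(\mathbf e\cdot V_i)^2},\\
(\log h)'&=\av{m_i\cdot V_i},&(\log h)''&=-\av{(m_i\cdot V_i)^2}.
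\end{align*}
Still in these coordinates, choose $V_i=a(\nu_i)^{1/2}G$, where $G$ is a standard Gaussian vector in $\R^2$. Put
\[
E_i=a(\nu_i)^{1/2}\mathbf e=\mathbf e+\varepsilon\sin\theta_i\,\nu_i^\perp,\qquad L_i=\kappa E_i-q_i.
\]
Then $q_i\cdot V_i=q_i\cdot G$ and $b(\mathbf e-m_i)\cdot V_i=L_i\cdot G$. Moreover,
\begin{equation}\label{EL}
\tfrac12\E|\hat V|^2=|\hat E|^2=\tfrac14\varepsilon^2\sin^2(\theta_1-\theta_2),\qquad |L_i|^2=b^2|\mathbf e-m_i|^2-\delta\kappa^2\sin^2\theta_i.
\end{equation}
Using $k(A\xi^2+B\eta^2)=(A\xi+B\eta)^2+AB(\xi-\eta)^2$ with $\xi=\mathbf e\cdot V_i$ and $\eta=m_i\cdot V_i$, we obtain
\begin{equation}\label{master}
\frac k{A^2}\mathcal E=\beta\av{|q_i|^2}+2\kappa|\hat E|^2-\frac1b\av{|L_i|^2}-\frac{kN}{B^2}|\av{L_i}|^2.
\end{equation}

\begin{lemma}\label{bar1}
If $1<p\le2$, then $\Phi=s^2x_ny_n$ is a barrier with exponent $1$.
\end{lemma}
\begin{proof}
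Here $A=B=1$, $N=0$ and $\av{\mathbf e\cdot m_i}=-S^2/h^2\le0$. By \eqref{EL} and \eqref{master},
\[
2\mathcal E=4\av{\mathbf e\cdot m_i}+\varepsilon^2\sin^2(\theta_1-\theta_2)+4\delta\av{\sin^2\theta_i}\le4(\varepsilon^2+\delta)\av{\sin^2\theta_i}.
\]
Since $\varepsilon^2+\delta=2\varepsilon\le0$, Lemma \ref{crit} applies.
\end{proof}

In the next lemma, $F$ is the profile of Aronsson's solution.

\begin{lemma}\label{bar2}
If $2<p\le5$, there is a barrier with exponent $\beta=\beta_p$.
\end{lemma}
\begin{proof}
\textbf{Step 1: the profile.} The definition of $\beta_p$ says that $\lambda^2k=\beta(3\beta-1)$. For $T>0$ put
\[
\mu=\frac{\sqrt T(1+\beta T)}{T+\beta},\qquad \Delta=\beta(1-T)^2+k(3\beta-1)T>0.
\]
Since $d\log\mu/d\log T=\Delta/(2(T+\beta)(1+\beta T))$, the map $T\mapsto\mu$ is a diffeomorphism of $(0,\infty)$. Define $F$ by $F'(\log\mu)=(1+\beta T)/(1+T)$, and $\phi$ by \eqref{ansatz}. The function $F'$ tends exponentially to $1$ at $-\infty$ and to $\beta$ at $+\infty$. Hence $\Phi\asymp s^2h^2(s+h)^{2\beta-2}$, which gives \eqref{size}.

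At a point with $s=1$ and $\mu=1/h$ we have
\[
b=\frac{T+\beta}{1+\beta T},\qquad T=\frac{b^2}{h^2},\qquad N=\frac{2(1-\beta)T(T+\beta)(1+\beta T)}{(1+T)^2\Delta}.
\]
Introduce $X=\kappa/(1+T)=k/(1+\beta T)$, $Y=TX$, $W=X-1$ and $Z=XY$. Then
\begin{equation}\label{XY}
b=Y+W,\qquad W=\frac{b-T}{1+T}=\beta(1-Y),\qquad W^2+Z=\frac{b^2+T}{1+T},
\end{equation}
and
\begin{equation}\label{ode}
\frac1b+\frac{kN}{B^2}=\frac{(1+\beta T)^2}{\Delta},\qquad W^2+\lambda^2Z=\frac{\beta\Delta}{(1+\beta T)^2}.
\end{equation}

\textbf{Step 2: a formula for $\mathcal E$.} Let $\rho=S^2/h^2$. From $x_n-y_n=2S$ we get $x_n/y_n+y_n/x_n=2+4\rho$ and
\[
|q_1|^2=\kappa+(T-b)\frac{y_n}{x_n},\qquad b^2|\mathbf e-m_1|^2=(b^2+T)\frac{y_n}{x_n}.
\]
The same formulas hold for the index $2$ with $x_n$ and $y_n$ exchanged. Consequently,
\[
\av{|q_i|^2}=(1+T)(1-2\rho W),\qquad \Pi\coloneqq|q_1|^2|q_2|^2=(1+T)^2+4\kappa\rho(T-b).
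\]
Also $|\hat q|^2=\rho(b^2+T)$ and $\det(q_1,q_2)=2\kappa bSS'/h^2$.

Suppose that $\Pi\ne0$, and define $z$ and $\zeta$ by
\[
z=\frac{T-b^2\rho}{\Pi}=\frac{b^2S'^2}{h^2\Pi}=\frac{\zeta T}{(1+T)^2}.
\]
Then $0\le\zeta\le1$, because $T\Pi-(1+T)^2(T-b^2\rho)=\rho((b+2)T-b)^2$. We have
\begin{equation}\label{ids}
|\hat E|^2=\varepsilon^2\kappa^2\rho z,\qquad \av{\sin^2\theta_i}=z(1+T+2\kappa\rho),\qquad \hat E\cdot\hat q=\varepsilon\kappa\rho z(1+2b-T).
\end{equation}
The first identity follows from \eqref{EL} and the value of the determinant. The second follows from $\sin\theta_1=bS'/(x_n|q_1|)$ and $\sin\theta_2=bS'/(y_n|q_2|)$. For the third, use
\[
4\hat E\cdot\hat q=\varepsilon\det(q_1,q_2)\Big(\frac{\sin\theta_2}{|q_2|}-\frac{\sin\theta_1}{|q_1|}\Big),\qquad x_n|q_1|^2-y_n|q_2|^2=2S(1+2b-T).
\]
If $\Pi=0$, we may assume $q_2=0$ by symmetry. Then $S=1$, $y_n=b$, $x_n=b+2$, $\theta_1=0$, and $\theta_2$ is arbitrary. In this case put $\zeta=\sin^2\theta_2$ and $z=\zeta T/(1+T)^2$. Substitution shows that \eqref{ids} and $z\Pi=T-b^2\rho$ still hold.

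Let $\Gamma=\kappa z(1+2b-T)=\zeta Y(1+2W)$. Then
\[
(1+T)\av{\sin^2\theta_i}=T-b^2\rho+2\rho\Gamma,\qquad \frac{\kappa|\hat E|^2}{1+T}=\rho\varepsilon^2\zeta XZ,
\]
and therefore
\begin{align*}
\frac{\av{|L_i|^2}}{1+T}&=W^2+\lambda^2Z+\rho\big[2(W^2+Z)+\delta X^2(b^2-2\Gamma)\big],\\
\frac{|\hat L|^2}{1+T}&=\rho\big[\kappa\varepsilon^2\zeta XZ-2\varepsilon X\Gamma+W^2+Z\big].
\end{align*}
Insert these in \eqref{master}, using $|\av{L_i}|^2=\av{|L_i|^2}-|\hat L|^2$. The terms without the factor $\rho$ cancel by \eqref{ode}. Since $\beta b+W=\beta X$ by \eqref{XY}, what remains is
\[
\frac{k\,\mathcal E}{A^2(1+T)}=-\rho\Big(\frac{2X}b\,\mathcal H+\frac{kN}{B^2}\,\mathcal L\Big),
\]
where
\begin{align*}
\mathcal H&=Y+\beta W+\tfrac12\delta b^2X-\zeta Z\big[\varepsilon^2b+\delta(1+2W)\big],\\
\mathcal L&=W^2+Z+\delta b^2X^2-\zeta Z\big[2(1+2W)(\delta X-\varepsilon)+\kappa\varepsilon^2X\big].
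\end{align*}

\textbf{Step 3: $\mathcal H\ge0$ and $\mathcal L\ge0$.} Both expressions are affine in $\zeta$. They are positive at $\zeta=0$, since $Y+\beta W=\beta^2+(1-\beta^2)Y$. So let $\zeta=1$. The assumption $p\le5$ gives
\[
0<\varepsilon\le\tfrac12\le\lambda,\qquad\delta\le\tfrac34,\qquad\varepsilon^2\le\tfrac13\delta\le\lambda^2,\qquad 2\varepsilon\lambda=\delta-\varepsilon^2\ge\tfrac23\delta.
\]
With $b=Y+W$ we find
\[
\mathcal H\ge Y+\beta W-\delta X^2Y+\tfrac16\delta X(Y^2-2YW+3W^2)\ge Y+\beta W-\tfrac34X^2Y.
\]
If $W\le0$, then $Y\ge1$ and $0<X\le1$, so the right side is at least $X-\frac34X^2>0$. If $W\ge0$, we use $4YW=4\beta Y(1-Y)\le\beta$ to bound it from below by
\[
\tfrac14Y+\tfrac{13}{16}\beta W-\tfrac32YW\ge\tfrac{\sqrt{13}}4\sqrt{\beta YW}-\tfrac32YW\ge\tfrac{\sqrt{13}-3}2\,YW\ge0.
\]

Next, substituting $b=Y+W$ and $\kappa=X+Y$ gives
\[
\mathcal L=W^2(1+\delta X^2)+2\varepsilon\lambda Z^2+Z\big[\lambda^2-2\delta W-(2\delta+\varepsilon^2)W^2\big].
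\]
If $-1<W\le0$, the bracket is at least $\lambda^2-\varepsilon^2\ge0$. If $W\ge0$, then $Z\le Y(2-Y)\le1$, and so
\[
1+\delta X^2-(2\delta+\varepsilon^2)Z\ge1-2\varepsilon+2\delta W\ge2\delta W.
\]
It follows that
\[
\mathcal L\ge\frac\delta3\big(6W^3-6WZ+2Z^2+Z\big)\ge\frac\delta3\Big(-\frac4{\sqrt3}+2\sqrt2\Big)Z^{3/2}\ge0.
\]
Thus $\mathcal E\le0$, and Lemma \ref{crit} applies.
\end{proof}

For large $p$ we replace $h$ by $H$ and use Aronsson's $\infty$-harmonic function.

\begin{lemma}\label{bar3}
Let $p>2$ and $U=(H+s)^{4/3}-|H-s|^{4/3}$. Then $\Phi=U^2$ is a barrier with exponent $1/3$.
\end{lemma}
\begin{proof}
Since $U\asymp sHd^{-2/3}$, \eqref{size} holds. Suppose first that a local maximum occurs where $H=s$. For every $N>0$, a multiple of $((H+s)^{4/3}-N(H-s)^2)^{2\vartheta}$, with $y=y_0$, then touches $u_1$ from above at $x_0$. We have $D_x(H-s)=(e_n-e)/2\ne0$, because $|S|<H/s=1$. For large $N$ this contradicts the uniform ellipticity of the normalized $p$-Laplacian.

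At all other points we apply Lemma \ref{crit}. Normalize $H+s=1$ and write $H-s=v^3$, where $0<|v|<1$. Then
\[
U=1-v^4,\quad U_s=\tfrac43(1+v),\quad U_H=\tfrac43(1-v),\quad U_{ss}=U_{HH}=\tfrac49(1-v^{-2}).
\]
We now use the same coordinates at $x$ and $y$, and primes denote derivatives in the direction $V$. Every coupling satisfies $U\mathcal E=\E[\mathcal Q(V)]$, where
\begin{align*}
\mathcal Q(V)={}&\frac49\Big((H'+s')^2-\frac{(H'-s')^2}{v^2}\Big)+U_s\frac{((V_1-V_2)\cdot e^\perp)^2}{4s}\\
&+\frac{(D_xU\cdot V_1-D_yU\cdot V_2)^2}U.
\end{align*}
Take $V=(\nu_1,\nu_2)$ with probability $\delta$ and $V=(G,JG)$ with probability $\lambda^2$. Here $G$ is a standard Gaussian vector in $\mathcal P$ and $J$ is a reflection of $\mathcal P$, chosen below. We show that both contributions are nonpositive.

\textbf{The pair $(\nu_1,\nu_2)$.} Define $r_1,r_2>0$ by $2r_{1,2}^2=1+v^2\pm S(1-v^2)$. Then $|D_xU|=\frac43r_1$, $|D_yU|=\frac43r_2$ and
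\[
\nu_{1,2}=\frac{(e_n\pm e)-v(e_n\mp e)}{2r_{1,2}}.
\]
Hence
\[
H'+s'=\frac{1+S}{2r_1}+\frac{1-S}{2r_2},\qquad H'-s'=-v\Big(\frac{1-S}{2r_1}+\frac{1+S}{2r_2}\Big).
\]
Using $r_1^2-r_2^2=S(1-v^2)$ and $2s=1-v^3$, we get
\[
\mathcal Q(\nu_1,\nu_2)=\frac{S^2(1-v^2)}{r_1^2r_2^2}\Big[-\frac49+\frac{S'^2(1-v^2)^2}{6(1+v+v^2)(r_1+r_2)^2}+\frac{16r_1^2r_2^2}{9(1+v^2)(r_1+r_2)^2}\Big].
\]
The second term in the bracket is at most $2/9$, since $1+v+v^2\ge3/4$ and $r_1+r_2\ge1$. So is the third, since $2r_1r_2\le1+v^2$ and $4r_1r_2\le(r_1+r_2)^2$.

\textbf{The pair $(G,JG)$.} If $v>0$, let $J$ reverse $e$. Then
\[
\E\mathcal Q=(2-S^2)U_{ss}+S^2\frac{U_H^2}U=\frac{4(1-v)}{9v^2}\Big[-(2-S^2)(1+v)+\frac{4S^2v^2}{(1+v)(1+v^2)}\Big]\le0.
\]
If $v=-w<0$, let $J$ fix $e_n$. Then
\begin{align*}
\E\mathcal Q&=(2-S^2)U_{ss}+S^2\Big(\frac{U_s^2}U+\frac{U_s}s\Big)\\
&=\frac{4(1-w)}{9w^2}\Big[-(2-S^2)(1+w)+\frac{4S^2w^2}{(1+w)(1+w^2)}+\frac{6S^2w^2}{1+w^3}\Big].
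\end{align*}
Now $|S|<H/s=(1-w^3)/(1+w^3)$, so $2-S^2\ge S^2(1+8w^3)$. By the arithmetic-geometric mean inequality, $(1+8w^3)(1+w)\ge8\sqrt2\,w^2>10w^2$. Hence $\E\mathcal Q\le0$ in this case too.
\end{proof}

\section{Liouville theorem for the elliptic model problem}\label{S3}
The barriers do not grow under horizontal translations. To obtain a maximum point, we first pass to a solution whose growth is controlled around each of its zeros.

\begin{lemma}\label{liouville}
If there is a barrier with exponent $\beta$, then $\alpha_*\ge\beta$.
\end{lemma}
\begin{proof}
Suppose that $v\not\equiv0$ is as in Definition \ref{def-star} with $\alpha<\beta$, and fix $\alpha'\in(\alpha,\beta)$. By the interior gradient estimate, $|Dv|\le CR^\alpha$ in $B_R$ for $R\ge1$. Let
\[
\mathcal Z(v)=\Big\{z\in\overline{\R^n_+}:\int_0^1v_n(z',\tau z_n)\,d\tau=0\Big\}.
\]
This set consists of the zeros of $v$ in $\R^n_+$ and its critical points on $\{x_n=0\}$. It contains $0$.

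Fix $r_0$ such that $Dv\not\equiv0$ in $B_{r_0}$. For large $R$, let $(z,r)$ maximize
\[
\Big(\frac{R-|z|-r}r\Big)^{\alpha'}\sup_{B_r(z)}|Dv|\quad\text{subject to}\quad z\in\mathcal Z(v),\ \ r\ge\max\{r_0,z_n\},\ \ |z|+r\le R.
\]
The maximum is at least $cR^{\alpha'}$, so $\Lambda_R\coloneqq(R-|z|-r)/r\to\infty$. Put
\[
v^R(x)=\frac{v((z',0)+rx)}{r\sup_{B_r(z)}|Dv|}.
\]
By maximality,
\begin{equation}\label{pick}
\sup_{B_\tau(\xi)}|Dv^R|\le2\tau^{\alpha'}\quad\text{if }\xi\in\mathcal Z(v^R),\ \ \tau\ge\max\{1,\xi_n\},\ \ |\xi|+\tau\le\Lambda_R/2.
\end{equation}
The point $\xi_R=(0,z_n/r)\in\overline{B_1}$ lies in $\mathcal Z(v^R)$, and $\sup_{B_1(\xi_R)}|Dv^R|=1$. Thus a subsequence converges in $C^1_{\rm loc}$ to a $p$-harmonic function $w\not\equiv0$, odd in $x_n$, with $\mathcal Z(w)\neq\varnothing$. By the strong maximum principle and the Hopf lemma, $w$ changes sign in $\R^n_+$.

Let $x,y\in\R^n_+$ satisfy $w(x)>0>w(y)$. For large $R$ in the subsequence, $v^R$ vanishes somewhere on the segment $[x,y]$. Hence \eqref{pick} gives
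\begin{equation}\label{grad}
\sup_{B_\tau(x)}|Dw|\le C(1+d+\tau)^{\alpha'}\quad\text{for all }\tau>0.
\end{equation}
Integrating along this segment and along vertical segments, we obtain
\begin{equation}\label{small}
w(x)\le C(1+d)^{\alpha'}\min\{s,x_n\},\qquad -w(y)\le C(1+d)^{\alpha'}\min\{s,y_n\}.
\end{equation}
Since $d\le2s+x_n$, we have $\min\{s,x_n\}\le3sx_n/d$, and likewise for $y_n$.

Choose $\vartheta\in(0,1)$ with $\alpha'+k(1-\vartheta)<\beta$. Choose $\eta>0$ so small that
\[
J(x,y)\coloneqq(w(x)-\eta)^+(-w(y)-\eta)^+\,\Phi^{-\vartheta}
\]
is positive somewhere. By \eqref{size} and \eqref{small},
\[
J\le C(1+d)^{2\alpha'}d^{-2\beta+2k(1-\vartheta)}.
\]
So $d$ stays bounded along a maximizing sequence $(x^j,y^j)$ of $J$. By \eqref{small}, the quantities $s$, $x^j_n$ and $y^j_n$ then stay away from zero. Translate horizontally so that $(x^j)'=0$. By \eqref{grad}, a subsequence of the translates of $w$ converges locally uniformly to a $p$-harmonic function. For this limit, $J$ attains a positive maximum at two distinct points of $\R^n_+$. This contradicts the definition of a barrier.
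\end{proof}

\begin{proof}[Proof of Theorem \ref{value}]
The lower bounds follow from Lemmas \ref{bar1}, \ref{bar2}, \ref{bar3} and \ref{liouville}. For $p>2$, Aronsson's solution \cite{Aro} of degree $1+\beta_p$ is odd across its nodal lines. Viewed as a function of $(x_1,x_n)$, it shows that $\alpha_*\le\beta_p$.
\end{proof}

\section{Liouville theorem for the parabolic model problem}\label{S4}
Throughout this section $0<\alpha<1$, $\alpha(1+\gamma)\le1$, and $v$ satisfies
\begin{equation}\label{model}
Pv=0\ \text{ in }\R^n\times(-\infty,0],\qquad v\text{ is odd in }x_n,\qquad |v|\le1+|x|^{1+\alpha}+|t|^{\frac{1+\alpha}\sigma}.
\end{equation}
For $R\ge1$, the function $v_R(x,t)=R^{-1-\alpha}v(Rx,R^\sigma t)$ also satisfies \eqref{model}. Let $\mathcal C_r=\overline{B_r}\times[-r^\sigma,0]$. By Lemma \ref{A1}, $|Dv_R|\le\Lambda$ in $\mathcal C_3$, with $\Lambda$ independent of $R$.

The next lemma turns a positive time increment into a positive time derivative at a noncritical point.

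\begin{lemma}\label{time}
Fix $0<\delta<\min\{1,1+\gamma\}$ and $L>0$. Suppose that $v(x,t)-v(x,s)>L(t-s)$ for some $x$ and some $s<t\le0$. Then, for arbitrarily large $R$, there is a point of $\mathcal C_3$ at which $q\coloneqq|Dv_R|>0$, $\partial_tv_R\ge\ell\coloneqq LR^{1-\alpha(1+\gamma)}$, and
\begin{equation}\label{two}
\ell\le C\big(q^{\gamma-\delta}+q^{(1+\gamma-\delta)/2}\big),\qquad \ell R^{-1-\alpha}\le C'q^{1+\gamma-\delta}.
\end{equation}
Here $C$ is independent of $L$ and $R$, and $C'$ is independent of $R$.
\end{lemma}
\begin{proof}
The function
\[
\mathfrak a(R)=\max\{v(x,t)-v(x,s)-L(t-s):|x|\le R,\ -R^\sigma\le s\le t\le0\}
\]
is nondecreasing, positive for large $R$, and at most $6R^{1+\alpha}$ for $R\ge1$. Hence $\mathfrak a(2R)\le8\mathfrak a(R)$ for arbitrarily large $R$. Fix such an $R$ and let $a=R^{-1-\alpha}\mathfrak a(R)\in(0,6]$.

Take a smooth $\chi\ge0$ which vanishes on $\mathcal C_1$ and equals $9$ on the parabolic boundary of $\mathcal C_2$. Put
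\[
\varphi(z)=a\Big(\frac{|z|}{c_0a}\Big)^{1+1/\delta},\qquad c_0=\min\Big\{\frac1{2\Lambda},\frac17\Big\}.
\]
Then $\Lambda|z|-\varphi(z)\le a/2$ for all $z$, and this difference is negative for $|z|\ge c_0a$. Let $(x_0,t_0,y_0,s_0)$ maximize
\[
v_R(x,t)-v_R(y,s)-\ell(t-s)-\varphi(x-y)-a\chi(y,s)
\]
over $|x|\le3$, $(y,s)\in\mathcal C_2$ and $s\le t\le0$. The maximum is at least $a$. The expression is at most $a/2$ when $s=t$. It is at most $8a+a/2-9a$ when $(y,s)$ lies on the parabolic boundary of $\mathcal C_2$. So neither happens at the maximum. Comparison with $x=y_0$ gives $|x_0-y_0|<c_0a<1$.

Since $1+1/\delta>\max\{2,(2+\gamma)/(1+\gamma)\}$, the function $\ell t+\varphi(x-y_0)$ is an admissible test function in the sense of \cite{OS}. If $x_0=y_0$, it would give $\ell\le0$. Thus $q=|Dv_R(x_0,t_0)|=|D\varphi(x_0-y_0)|>0$, the function $v_R$ is smooth near $(x_0,t_0)$, and
\[
N\coloneqq\|D^2\varphi(x_0-y_0)\|\asymp q^{1-\delta}/a.
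\]
Write the equation as $v_t=\tr(\mathcal A(Dv)D^2v)$, and let $X=D^2v_R(x_0,t_0)$. At $(x_0,t_0)$ we have $X\le NI$ and $0<\ell\le\partial_tv_R=\tr(\mathcal AX)$. Therefore
\begin{equation}\label{X}
\|X\|\le CN,\qquad\ell\le Cq^\gamma\|X\|,\qquad \ell a\le Cq^{1+\gamma-\delta}.
\end{equation}
This proves the second inequality in \eqref{two}. It also proves the first if $q\le2a\|D\chi\|_\infty$.

Suppose that $q>2a\|D\chi\|_\infty$. The gradients of $v_R$ at the two points differ by $aD\chi$, so $v_R$ is smooth near $(y_0,s_0)$ as well. With $Y=D^2(v_R+a\chi)(y_0,s_0)$, we have
\[
X\xi\cdot\xi-Y\eta\cdot\eta\le N|\xi-\eta|^2\quad\text{for all }\xi,\eta\in\R^n.
\]
The choice $\xi=\eta+X\eta/(N+\|X\|)$ gives $Y\ge X+cX^2/N$. Since $\partial_tv_R(y_0,s_0)=\ell-a\chi_t$, subtracting the equations at the two points yields
\[
Ca\ge cq^\gamma\|X\|^2/N-Caq^{\gamma-1}\|X\|-Caq^\gamma.
\]
Hence $q^{\gamma-1+\delta}\|X\|^2\le C(q^{\gamma-1}\|X\|+q^\gamma+1)$. As $q\le\Lambda$, we get $\|X\|\le C(q^{-\delta}+q^{(1-\gamma-\delta)/2})$. Now use the middle inequality of \eqref{X}.
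\end{proof}

For the singular $p$-Laplace equation, the divergence structure gives more.

\begin{lemma}\label{sing}
Let $\gamma=p-2<0$ and $0<\vartheta<2/(4-p)$. There is $C$, independent of $R\ge1$, such that
\[
|v_R(x,t)-v_R(x,t-h)|\le Ch^\vartheta\quad\text{for }|x|\le\tfrac14,\ \ -\tfrac12\le t\le0,\ \ 0<h\le\tfrac12.
\]
\end{lemma}
\begin{proof}
By \cite{JLM}, $v_R$ is a weak solution. Fix $t_1\in[-1,0)$. Let $w$ solve $w_t=\Delta_pw$ on the torus $\R^n/(6\mathbb Z)^n$ for $t>t_1$. As initial value we take $v_R(\cdot,t_1)$ times a fixed cutoff function supported in $B_2$ and equal to $1$ in $B_1$. We claim that
\begin{equation}\label{wt}
|Dw|\le C,\qquad|w_t|\le C(t-t_1)^{-1/2}.
\end{equation}
It suffices to prove this for the smooth approximations $w_t=\operatorname{div}(D\Psi(Dw))$, where $\Psi(\xi)=(\epsilon^2+|\xi|^2)^{p/2}/p$. Put $\mathcal A=D^2\Psi(Dw)$ and $\mathcal D=\partial_t-\operatorname{div}(\mathcal AD\,\cdot)$. Then $\mathcal Dw_t=0$ and
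\[
\mathcal D\Psi(Dw)=-\tr\big((\mathcal AD^2w)^2\big)\le-w_t^2/n.
\]
So $(t-t_1)w_t^2+n\Psi(Dw)$ is a subsolution, and the maximum principle gives \eqref{wt}.

Next we use a local energy estimate of a type familiar for singular equations (cf.\ \cite{DH}). Let $z=v_R-w$ and $G=|Dv_R|^{p-2}Dv_R-|Dw|^{p-2}Dw$. Since $p<2$, we have $|G|^{p/(p-1)}\le CG\cdot Dz$. Let $\eta$ be a cutoff function supported in $B_1$ and equal to $1$ in $B_{1/2}$. For $m\ge2$ put $j=pm/(2-p)$ and $I(t)=\int|z|^m\eta^j\,dx$. Test $z_t=\operatorname{div}G$ with $|z|^{m-2}z\eta^j$. The inequalities of Young and H\"older give
\[
I'\le C\int|z|^{m-2+p}\eta^{j-p}\,dx\le CI^{1-(2-p)/m}.
\]
As $I(t_1)=0$, it follows that $I(t)\le C(t-t_1)^{m/(2-p)}$. Since $z$ is bounded and Lipschitz in $x$, we have $|z|^{m+n}\le CI$ in $B_{1/4}$. Taking $m$ large, we obtain $|z|\le C(t-t_1)^\varsigma$ there, for any given $\varsigma\in(1,1/(2-p))$.

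We may assume that $h$ is small. Take $T=h^{2/(1+2\varsigma)}\ge2h$ and $t_1=t-T$. Then
\[
|v_R(x,t)-v_R(x,t-h)|\le C(hT^{-1/2}+T^\varsigma)\le Ch^{2\varsigma/(1+2\varsigma)}.
\]
The last exponent tends to $2/(4-p)$ as $\varsigma\to1/(2-p)$.
\end{proof}

\begin{lemma}\label{stat}
If $\alpha<1+\gamma$ or $\gamma=p-2$, then $v$ is independent of $t$.
\end{lemma}
\begin{proof}
Note that $\alpha<1+\gamma$ is automatic when $\gamma\ge0$. In the first two cases below we show that $v$ is nonincreasing in $t$. This suffices, because $-v$ also satisfies \eqref{model}.

\textbf{Case 1:} $\alpha(1+\gamma)<1$ and $\alpha<1+\gamma$. If $v$ is not nonincreasing, Lemma \ref{time} applies with some $L>0$, and $\ell\to\infty$ as $R\to\infty$. For $\gamma>0$ we take $\delta<\gamma$, and \eqref{two} contradicts $q\le\Lambda$. For $\gamma\le0$, the first inequality in \eqref{two} gives $q\le C\ell^{-1/(\delta-\gamma)}$. The second then gives $\ell\le CR^{(1+\alpha)(\delta-\gamma)}$. Comparing powers of $R$, we find $1+\gamma-\alpha\le(1+\alpha)\delta$, which is false for small $\delta$.

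\textbf{Case 2:} $\alpha(1+\gamma)=1$. Then $\gamma>0$, $\sigma=1+\alpha$ and $\ell=L$. Take $\delta<\gamma$, and suppose that
\[
M\coloneqq\sup_{x,\ s<t}\frac{v(x,t)-v(x,s)}{t-s}>0.
\]
By \eqref{two}, $M$ is finite. The same supremum is obtained for each $v_R$. Apply Lemma \ref{time} with $L\uparrow M$. By \eqref{two}, the corresponding values of $q$ stay away from zero. Lemmas \ref{A1} and \ref{A2} therefore give a limit $w$ of the functions $v_R$ and a point $(x_0,t_0)$ with the following properties: $w$ satisfies \eqref{model}, its time difference quotients are at most $M$, and
\[
Dw(x_0,t_0)\ne0,\qquad w_t(x_0,t_0)=M.
\]
On $\{Dw\ne0\}$, the function $w_t$ solves a linear, locally uniformly parabolic equation with no zero order term.

Suppose that $Dw(x_0,\cdot)\ne0$ on $[t_1,t_0]$. The strong maximum principle gives $w_t=M$ in a thin cylinder around this segment. Hence $Dw(x_0,\cdot)$ is constant on $[t_1,t_0]$. By continuity, $Dw(x_0,t)$ can therefore never vanish for $t\le t_0$, and so
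\[
w(x_0,t)=w(x_0,t_0)+M(t-t_0)\quad\text{for all }t\le t_0.
\]
On the other hand, $w=0$ on $\{x_n=0\}$ and $|Dw|\le\Lambda R^\alpha$ in $\mathcal C_R$ for $R\ge1$. Thus $|w(x_0,t)|\le C|t|^{\alpha/(1+\alpha)}$ as $t\to-\infty$, a contradiction.

\textbf{Case 3:} $\gamma=p-2<0$. Since $\alpha<1$, we can choose $\vartheta$ with $(1+\alpha)/\sigma<\vartheta<2/(4-p)$. For fixed $x,t,s$, Lemma \ref{sing} gives
\[
|v(x,t)-v(x,s)|\le CR^{1+\alpha-\sigma\vartheta}|t-s|^\vartheta\to0\quad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\section{Boundary \texorpdfstring{$C^{1,\alpha}$}{C1,a} regularity for general problems}\label{S5}
We treat the scales above $|DL|^{1/\alpha}$ by blow-up. Below this scale the equation is nondegenerate, and we argue as in \cite[Section 7]{LLYZ}.

\begin{proof}[Proof of Theorem \ref{main}]
Constants depend only on $n,p,\gamma,\alpha$ and $K$. We may assume $u(0,0)=0$. By Lemma \ref{A3}, there is $b\in\R^n$ such that
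\begin{equation}\label{start}
|b|\le C,\qquad|u-b\cdot x|\le C(|x|+|t|^{1/2})^{1+\alpha_0}\quad\text{in }\Omega\cap Q_1.
\end{equation}
For every small $(x',t)$ with $t<0$, there is a point $(x',x_n,t)\in\partial_p\Omega$ near the origin, and it satisfies $|x_n|\le K\omega$. Hence $b$ and $DL_g$ have the same tangential part, and
\begin{equation}\label{data}
|u-b\cdot x|\le C\omega\quad\text{on }\partial_p\Omega\cap Q_1.
\end{equation}

\textbf{Step 1: degenerate scales.} Put $\theta=(1+\alpha)/\sigma$ and
\[
\Theta_N(x,t)=N|x|^{1+\alpha}+N^{1+\gamma\theta}|t|^\theta.
\]
Note that $1+\gamma\theta=(2+\gamma)/\sigma>0$. We claim that there is a constant $N$ such that
\begin{equation}\label{claim}
|u|\le m+\Theta_N\quad\text{in }\Omega\cap Q_1\quad\text{for every }m>|b|^{1+1/\alpha}.
\end{equation}

Suppose not. Then there are $u_j\in\mathcal S_\alpha(K)$, with vectors $b_j$, and $m_j>|b_j|^{1+1/\alpha}$, for which the least constants $N_j$ with $|u_j|\le m_j+\Theta_{N_j}$ tend to infinity. Each $N_j$ is finite by continuity. By minimality, at some point $(x_j,t_j)\in\overline{\Omega_j\cap Q_1}$,
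\[
M_j\coloneqq|u_j(x_j,t_j)|=m_j+\Theta_{N_j}(x_j,t_j).
\]
Define
\[
r_j=\Big(\frac{M_j}{N_j}\Big)^{\frac1{1+\alpha}},\quad\lambda_j=\frac{M_j}{r_j},\quad T_j=\lambda_j^{-\gamma}r_j^2=N_j^{-\gamma}r_j^\sigma,\quad v_j(x,t)=\frac{u_j(r_jx,T_jt)}{M_j}.
\]
Then $\Theta_{N_j}(r_jx,T_jt)=M_j\Theta_1(x,t)$. Since $M_j$ is bounded, $r_j\to0$ and $T_j\to0$. Moreover, $|v_j|\le1+\Theta_1$, and $|v_j|=1$ at a point where $\Theta_1\le1$. By \eqref{scale} and $M_j\ge m_j$,
\begin{equation}\label{vanish}
|Pv_j|\le KN_j^{-1-\gamma}r_j^{1-\alpha(1+\gamma)}\to0,\qquad |b_j|/\lambda_j\le N_j^{-1/(1+\alpha)}\to0.
\end{equation}

Next we check that $\omega(r_jx,T_jt)\le Cr_j^{1+\alpha}\omega(x,t)$. For $\gamma\ge0$ this follows from $T_j\le r_j^\sigma$. For $\gamma<0$, \eqref{start} at $(x_j,t_j)$ gives $\lambda_j\le C(1+\lambda_j^{-\gamma/2})$. Hence $\lambda_j\le C$ and $T_j\le Cr_j^2$, as required.

Consequently, the rescaled domains satisfy the two inclusions in the definition of $\mathcal S_\alpha$ with constant $Cr_j^\alpha\to0$. By \eqref{data}, we also have $|v_j-b_j\cdot x/\lambda_j|\le C\omega/N_j$ on their boundaries. Lemma \ref{A4}, after translation and the scaling \eqref{scale}, shows that for each $R$,
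\begin{equation}\label{flat}
|v_j|\le C_R(|x_n|+o(1))\quad\text{in the part of $Q_R$ where $v_j$ is defined}.
\end{equation}

By Lemmas \ref{A1} and \ref{A2}, a subsequence converges locally uniformly in $\R^n_+\times(-\infty,0]$ to a function whose odd extension $v$ satisfies \eqref{model}. By \eqref{flat}, the points where $|v_j|=1$ stay away from $\{x_n=0\}$, so $v\not\equiv0$. Lemma \ref{A3} applies uniformly to $v_j$. Together with \eqref{vanish}, it gives $|v|\le C(|x|+|t|^{1/2})^{1+\alpha_0}$ in $Q_1$. Hence $Dv(0,0)=0$.

By Lemma \ref{stat}, $v$ is independent of $t$, so it is $p$-harmonic \cite{JLM}. Since $\alpha<\alpha_*$, we conclude that $v\equiv0$. This contradiction proves \eqref{claim}.

With $\rho=|b|^{1/\alpha}\le C$, the claim implies
\begin{equation}\label{outer}
|u|+|u-b\cdot x|\le C\big(\rho+|x|+|t|^{1/\sigma}\big)^{1+\alpha}\quad\text{in }\Omega\cap Q_1.
\end{equation}
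If $b=0$, this is \eqref{est}.

\textbf{Step 2: nondegenerate scales.} Let $b\ne0$ and $a=b/|b|$. Fix a constant $c_1\in(0,1)$ with $c_1\rho\le1$ and $c_1^2\rho^\sigma\le1$. For $0<c\le c_1$ put
\[
w_c(x,t)=\frac{u(c\rho x,c^2\rho^\sigma t)}{c\rho^{1+\alpha}}.
\]
Then $|Pw_c|\le Kc\rho^{1-\alpha(1+\gamma)}\le Cc$, and $\omega(c\rho x,c^2\rho^\sigma t)\le C(c\rho)^{1+\alpha}\omega(x,t)$. So the rescaled domain satisfies the two inclusions with constant $Cc^\alpha$, and $|w_c-a\cdot x|\le Cc^\alpha\omega$ on its boundary.

By \eqref{outer}, $|w_{c_1}|\le C$ in $Q_1$. Lemma \ref{A3}, applied to $w_{c_1}$, gives $|w_c-a\cdot x|\le Cc^{\alpha_0}$ in $Q_1$. Hence Lemma \ref{A5} applies to $w_c$ for a fixed small $c$. The affine function that it provides must be $a\cdot x$, by \eqref{start}. Scaling back,
\begin{equation}\label{inner}
|u-b\cdot x|\le C\big(|x|+|b|^{\gamma/2}|t|^{1/2}\big)^{1+\alpha}\quad\text{if }|x|<c\rho,\ |t|<c^2\rho^\sigma.
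\end{equation}

It remains to combine the two estimates. If $|t|\ge c^2\rho^\sigma$, then $|b|+|t|^{\alpha/\sigma}\asymp|t|^{\alpha/\sigma}$, and \eqref{est} follows from \eqref{outer}. If $|t|<c^2\rho^\sigma$, then $|b|+|t|^{\alpha/\sigma}\asymp|b|$. In this case \eqref{est} follows from \eqref{inner} for $|x|<c\rho$, and from \eqref{outer} for $|x|\ge c\rho$.

Finally, $(|b|+|t|^{\alpha/\sigma})^{\gamma/2}|t|^{1/2}$ is at most $C|t|^{1/2}$ if $\gamma\ge0$, and at most $|t|^{1/\sigma}$ if $\gamma\le0$. This gives the last assertion.
\end{proof}

\appendix
\section{Known regularity results}\label{SA}

\begin{lemma}[\cite{IJS,Att,AP,AR}]\label{A1}
Let $Pu=f$ in $Q_1$, with $f$ continuous and $|u|,|f|\le K$. Then $u$ and $Du$ are H\"older continuous in $Q_{1/2}$, with exponents and norms controlled by $n,p,\gamma$ and $K$.
\end{lemma}
If $f=0$, Schauder theory then shows that $u$ is smooth near each point where $Du\neq0$. The estimates there depend also on a lower bound for $|Du|$.

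\begin{lemma}[\cite{OS,Dem}; see also {\cite[Section 5]{IJS}}]\label{A2}
Viscosity solutions are stable under locally uniform convergence of $u$ and $f$. The equation $Pu=0$ satisfies the comparison principle in bounded cylinders. Its Cauchy--Dirichlet problem in $Q_r$ is solvable for continuous data.
\end{lemma}
It follows that the odd extension of a solution of $Pu=0$ in $\{x_n>0\}$ which vanishes continuously on $\{x_n=0\}$ is again a solution. Indeed, solve the problem in $Q_r$ with this extension as data. The solution is odd by uniqueness, and it agrees with $u$ in the upper half by comparison.

The last three lemmas are due to Lee, Lian, Yun and Zhang.

\begin{lemma}[{\cite[Theorem 1.7 and Corollary 1.12]{LLYZ}}]\label{A3}
There are $\alpha_0>0$ and $C$, depending only on $n,p,\gamma,\alpha$ and $K$, with the following property. For each $u\in\mathcal S_\alpha(K)$ there is an affine function $L(x)$ such that $|DL|\le C$ and $|u-L|\le C(|x|+|t|^{1/2})^{1+\alpha_0}$ in $\Omega\cap Q_1$.
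\end{lemma}

\begin{lemma}[{\cite[Lemma 7.1]{LLYZ}}]\label{A4}
Let $u$ solve \eqref{eq} with $|u|\le2$ and $|f|,|g|\le\eta<1/4$. Suppose that $Q_1\cap\{x_n>\eta\}\subset\Omega$ and $Q_1\cap\{x_n<-\eta\}\subset\Omega^c$. Then $|u|\le C(|x_n|+\eta)$ in $\Omega\cap Q_{1/4}$, where $C=C(n,p,\gamma)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma A.2]{LLYZ}}]\label{A5}
There are $\eta>0$ and $C$, depending only on $n,p,\gamma$ and $\alpha$, with the following property. Let $u$ solve \eqref{eq} with $|f|\le1$, and let $\Omega$ satisfy the inclusions in the definition of $\mathcal S_\alpha(1)$. Suppose that, for a unit vector $a$,
\[
|u-a\cdot x|\le\eta\ \text{ in }\Omega\cap Q_1,\qquad|g-a\cdot x|\le\eta\,\omega\ \text{ on }\partial_p\Omega\cap Q_1.
\]
Then $|u-L|\le C(|x|+|t|^{1/2})^{1+\alpha}$ in $\Omega\cap Q_1$ for some affine function $L(x)$.
\end{lemma}

\end{document}
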